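\documentclass[secnumarabic,amsmath,amssymb,nofootinbib,aps,prd]{revtex4}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\Tr{\mathop{\rm Tr}}

\begin{document}

\title{Electromagnetic form factors of the nucleon:
exact separation from two-photon exchange and bounds on the uncertainties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Formulas are derived which separate the nucleon form factors from two-photon exchange (TPE) with electron scattering data alone. They hold to first order in $\alpha$, rest on the usual fixed-$Q^2$ analyticity, and involve no parameterization. The ratio $G_E/G_M$ is obtained at any $Q^2$, without hadronic input, from the three components of the recoil polarization on any interval of beam energies; the optimal exponent of the error is found. A second formula gives $G_E$ and $G_M$ separately for $Q<(W_c^2-M^2)/W_c$. All intermediate states heavier than $W_c$ cancel in it identically, so that below $0.064$~GeV$^2$ only the elastic box is needed. This range of $Q$ is shown to be maximal. For a finite maximum beam energy the residual TPE error is bounded in closed form by inclusive cross sections. No new fit of data is performed.
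\end{abstract}

\maketitle

\section{Introduction}

The electric and magnetic form factors of the nucleon enter the description of neutrino scattering, of parity-violating electron scattering and of atomic spectra. In all these applications their uncertainties matter as much as their values.

Elastic scattering measures the sum of one-photon and two-photon exchange (TPE) amplitudes. The latter is the leading explanation of the conflict between Rosenbluth and polarization data~\cite{GV,BMT}. Every precise determination of the form factors must remove it, and the error of this step is part of the final uncertainty.

Several procedures are in use. Alberico, Bilenky, Giunti and Graczyk~\cite{ABGG} fitted cross sections and polarization ratios together and mapped the allowed regions of the parameters. Following Ref.~\cite{CKY}, they added to the reduced cross section the term
\begin{equation}
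\tau G_D^2(Q^2)\,(\alpha_1 y+\alpha_3 y^3),\qquad
y=\sqrt{\frac{1-\epsilon}{1+\epsilon}},\qquad \tau=\frac{Q^2}{4M^2},
\label{ansatz}
\end{equation}
where $\epsilon$ is the virtual photon polarization, $G_D$ the dipole form factor and $M$ the nucleon mass. Their error bands are conditional on this ansatz. Other global analyses~\cite{AMT,Ye,LHM} subtract a calculated correction. The most developed calculations are dispersive, and include the nucleon~\cite{BK,TV}, the $\pi N$ states~\cite{TPV} or the resonances below $1.8$~GeV~\cite{ABM}. To our knowledge no bound on the effect of the omitted states has been proved.

TPE cancels in the sum of electron and positron cross sections, and it has been argued, by counting unknowns, that electrons alone cannot give a model-independent result~\cite{positron}. Rekalo and Tomasi-Gustafsson~\cite{RTG} proposed to obtain $G_E/G_M$ with electrons, as a quotient of two observables of order $\alpha$. Such a quotient has corrections of relative order $\alpha$, which is the order of the effect to be removed.

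The purpose of this paper is to show that the dependence on the beam energy at fixed $Q^2$ contains the missing information. We construct weighted averages of electron data in which the unknown TPE amplitudes cancel, we determine when this is possible, and we bound the error caused by a limited energy range. The tools are classical: Carleman's weight function~\cite{Carleman}, Gilbert's exchange of real and imaginary parts in a dispersion relation~\cite{Gilbert}, and the positivity argument of De R\'ujula, Kaplan and de Rafael~\cite{DKR}. Their use to separate the form factors from TPE appears to be new.

Section 2 deals with the proton: after the definitions (Section~\ref{amp}) we treat polarization data (Section~\ref{pol}), their combination with cross sections (Section~\ref{cs}) and the residual uncertainty (Section~\ref{unc}). The neutron is considered in Section 3. Section 4 compares the results with earlier analyses and states their limitations.

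\section{Proton form factors}

We obtain the ratio $r=G_E/G_M$ by a procedure called \emph{method I}, and then the two form factors by \emph{method II}. Throughout, $Q^2$ is fixed.

\subsection{Amplitudes and assumptions}
\label{amp}

We neglect the electron mass and terms of relative order $\alpha^2$, and take the other radiative corrections as already applied. In place of the laboratory beam energy $E$ we use
\begin{equation}
x=\frac1y=\frac{E-M\tau}{M\sqrt{\tau(1+\tau)}} .
\end{equation}
The physical region is $x\geq1$, that is $E\geq E_0=M[\tau+\sqrt{\tau(1+\tau)}]$. The general amplitude is~\cite{ABCCV}
\begin{equation}
T=\frac{e^2}{Q^2}\Big\{\bar u'\gamma_\mu u\;\bar N'\Big[\tilde G_M\gamma^\mu-\tilde F_2\frac{(p+p')^\mu}{2M}\Big]N
+\tilde G_A\,\bar u'\gamma_\mu\gamma_5u\;\bar N'\gamma^\mu\gamma_5N\Big\}.
\end{equation}
We set $\tilde G_E=\tilde G_M-(1+\tau)\tilde F_2$ and define the three TPE amplitudes by
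\begin{equation}
\tilde G_{E,M}=G_{E,M}+\delta_{E,M}(x),\qquad g(x)=\sqrt{(1+\tau)/\tau}\;\tilde G_A .
\end{equation}
In the Breit frame the electron current is $Q(\sqrt{x^2-1},x,\pm i,0)$. For given electron helicity, $T$ is then the following matrix in the proton spin:
\begin{gather}
T=\frac{e^2}{\sqrt\tau}\,(a_0\mp a_1\sigma_1-ia_2\sigma_2),\label{T}\\
a_0=\sqrt{x^2-1}\,\tilde G_E,\qquad a_1=\sqrt\tau\,(\tilde G_M+xg),\qquad a_2=\sqrt\tau\,(x\tilde G_M+g).\nonumber
\end{gather}
From $TT^\dagger$ one reads off the reduced cross section $\sigma_R$, whose Born value is $\tau G_M^2+\epsilon G_E^2$, and the transverse, longitudinal and normal recoil polarizations:
\begin{gather}
S\equiv(1+x^2)\sigma_R=|a_0|^2+|a_1|^2+|a_2|^2,\nonumber\\
SP_t=-2\Re(a_0^*a_1),\qquad SP_l=2\Re(a_1^*a_2),\qquad SP_n=2\Im(a_0^*a_2).
\label{obs}
\end{gather}
These agree with Eqs.~(17), (19) and (20) of Ref.~\cite{ABCCV}.

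We assume the properties on which the dispersive calculations~\cite{BK,TV,TPV,ABM} are based.
\begin{itemize}
\item[(A)] The functions $\delta_E,\delta_M,g$ are analytic for $\Im x>0$ and attain their boundary values locally in $L^1$. They are $O(|x|^\eta)$ at infinity for some $0<\eta<1$. On the imaginary axis $\delta_E,\delta_M$ are imaginary and $g$ is real (crossing symmetry).
\end{itemize}
Notice that TPE is not required to vanish for $\epsilon\to1$.

For method II we split each amplitude, $\delta=\delta^<+\delta^>$, according to whether the intermediate hadronic mass is below or above a chosen value $W_c\geq M+m_\pi$. The heavier states are produced for $E>E_c=(W_c^2-M^2)/2M$, that is for $x>c\equiv x(E_c)$.
\begin{itemize}
\item[(B)] The functions $\delta_E^>,\delta_M^>,g^>$ satisfy (A). For $c>0$ they are real on $(-c,c)$ and locally H\"older continuous up to the real axis.
\end{itemize}
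They are therefore analytic in the plane cut along $|x|\geq c$, with $\delta^>_{E,M}$ odd and $g^>$ even. One has $c>1$ precisely when
\begin{equation}
Q<Q_c\equiv\frac{W_c^2-M^2}{W_c}.
\label{Qc}
\end{equation}
This kinematical boundary is familiar from Refs.~\cite{TV,ABM}.

\subsection{Determination from polarization data}
\label{pol}

Consider the complex ratio $\rho=\tilde G_E/(\tilde G_M+yg)=\sqrt{\tau/(1-y^2)}\;a_0/a_2$. To first order in $\alpha$, Eq.~(\ref{obs}) gives
\begin{equation}
\rho(x)=-\sqrt{\frac{\tau}{1-y^2}}\;\frac{P_t+iyP_n}{P_l}=r+f(x),\qquad
f=\frac{\delta_E-r(\delta_M+yg)}{G_M}.
\label{rho}
\end{equation}
Thus the usual polarization ratio and the normal polarization are the real and imaginary parts of one analytic function. The infrared divergence, being proportional to the Born amplitude, drops out of $f$. On the imaginary axis $f$ is imaginary while $r$ is real, and this is what allows us to separate them.

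Let $\rho$ be measured on an interval $J=[x_1,x_2]$, with $1<x_1<x_2$, and put $x_0=\sqrt{x_1x_2}$. For $n>0$ we introduce the weight $\chi_n=w\,e^{n\Phi}$, where
\begin{equation}
w(x)=-\frac{6x_0^2\,x}{(x+ix_0)^4},\qquad
\Phi(x)=\frac1{i\pi}\ln\frac{(x-x_2)(x+x_1)}{(x-x_1)(x+x_2)},\qquad\Phi(\infty)=0.
\end{equation}
The result of method I is that, under assumption (A) alone,
\begin{equation}
\boxed{\;\frac{G_E}{G_M}=\lim_{n\to\infty}r_n,\qquad
r_n=\frac{\Re\int_J\chi_n\,\rho\,dx}{\Re\int_J\chi_n\,dx}\;}
\label{methodI}
\end{equation}

To prove it, observe that $\pi\Re\Phi(x)$ is the total angle under which $J$ and $-J$ are seen from $x$. Hence $0\leq\Re\Phi\leq1$ in the upper half-plane. On the positive real axis $\Re\Phi$ equals 1 on $J$ and 0 on the complement $J'$. On the imaginary axis
\begin{equation}
\Phi(i\xi)=\frac2\pi\arctan\frac{(x_2-x_1)\,\xi}{\xi^2+x_0^2}
\;\leq\;\kappa\equiv\frac2\pi\arcsin\frac{x_2-x_1}{x_2+x_1},
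\end{equation}
with a nondegenerate maximum at $\xi=x_0$. In particular $\chi_n\,dx$ is real and positive on that axis.

We apply Cauchy's theorem in the first quadrant. The zero of $w$ cancels the pole of $yg$ at the origin, and $\chi_nf=O(|x|^{\eta-3})$ at infinity. It follows that
\begin{equation}
\Re\int_0^\infty\chi_nf\,dx=0,\qquad
\int_0^\infty\chi_n\,dx=N_n\equiv6x_0^2\int_0^\infty\frac{\xi\,e^{n\Phi(i\xi)}}{(\xi+x_0)^4}\,d\xi .
\label{sumrule}
\end{equation}
By Laplace's method $N_n\sqrt n\,e^{-n\kappa}$ tends to a positive constant. Moreover $\int_0^\infty|w|\,dx=3$, and
\begin{equation}
B=\int_{J'}|wf|\,dx
\end{equation}
is finite by (A). Suppose that the values of $\rho$ used in $r_n$ have errors of modulus at most $\Delta$. The first relation in (\ref{sumrule}) moves the integral of $\chi_nf$ from $J$ to $J'$, where $|\chi_n|=|w|$. Therefore, once $N_n>3$,
\begin{equation}
|r_n-r|\leq\frac{B+3e^n\Delta}{N_n-3}.
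\label{errI}
\end{equation}
For $\Delta=0$ this proves Eq.~(\ref{methodI}).

We now turn to the uncertainty. Let $B$ denote any upper bound on the integral above, and let $0<\Delta<B$. With $e^n=B/\Delta$, Eq.~(\ref{errI}) gives
\begin{equation}
|r_n-r|=O\Big(\Delta^\kappa B^{1-\kappa}\sqrt{\ln(B/\Delta)}\Big),\qquad\Delta/B\to0.
\end{equation}
No other treatment of these data has a better exponent: every estimate of $r$ has a worst-case error of at least $\Delta^\kappa B^{1-\kappa}/12$.

Indeed, $e^{i\pi\Phi}$ is a rational function of degree two, so the double zero at $ix_0$ is the only zero of $\Phi-\kappa$. Then $\zeta=\sqrt{\Phi-\kappa}$ is analytic in the upper half-plane and imaginary on the imaginary axis. On $J$ we have $\Re\zeta^2=1-\kappa>0$, and we choose the sign so that $\Re\zeta>0$ there. Put $Z={\rm erf}(\sqrt n\,\zeta)$. The standard inequality $|1\mp{\rm erf}\,z|\leq|e^{-z^2}|$, valid for $\pm\Re z\geq0$, gives
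\begin{equation}
|1-Z|\leq e^{-n(1-\kappa)}\ \text{ on }J,\qquad |Z|\leq2e^{n\kappa}\ \text{ everywhere}.
\end{equation}
Take $e^n=B/\Delta$ and $\lambda=\Delta^\kappa B^{1-\kappa}/6$. Compare a ratio $r$ without TPE and a ratio $r+\lambda$ with $\delta_E=-\lambda G_MZ$, $\delta_M=g=0$. Both satisfy (A) and the bound $B$, and their values of $\rho$ on $J$ differ by less than $\Delta$. The same data can thus come from either, and any estimate misses one of the two ratios by at least $\lambda/2$.

As an example, for $x_1=1.1$ and beam energies up to 11~GeV one has $\kappa=0.75$, $0.59$ and $0.42$ at $Q^2=0.5$, $2.5$ and $6$~GeV$^2$.

\subsection{Determination from polarization and cross section data}
\label{cs}

Method II does not use $P_n$. The imaginary parts of the $a_i$ enter $S$, $P_t$ and $P_l$ only at order $\alpha^2$, so Eq.~(\ref{obs}) can be solved for the real parts. With $P=(P_t^2+P_l^2)^{1/2}$ one finds, for $x>1$,
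\begin{equation}
\Re a_0=-R_+\frac{P_t}{P},\qquad\Re a_1=R_-,\qquad\Re a_2=R_+\frac{P_l}{P},\qquad
R_\pm=\frac{\sqrt S}{2}\big(\sqrt{1+P}\pm\sqrt{1-P}\big).
\label{invert}
\end{equation}
The generalized form factors follow from
\begin{equation}
\tilde G_E=\frac{a_0}{\sqrt{x^2-1}},\qquad\tilde G_M=\frac{xa_2-a_1}{\sqrt\tau\,(x^2-1)}.
\label{Gtilde}
\end{equation}
After subtracting the calculated contribution of the states below $W_c$, we have at each energy
\begin{equation}
\hat G_{E,M}(x)\equiv\Re\big(\tilde G_{E,M}-\delta^<_{E,M}\big)=G_{E,M}+\Re\delta^>_{E,M}(x).
\end{equation}
For $W_c=M+m_\pi$ the subtracted term is the elastic box, which depends only on the elastic form factors~\cite{BK}. An error of order $\alpha$ in the latter changes it at order $\alpha^2$.

Assume $Q<Q_c$ and choose one beam energy below the threshold, $1<x<c$. For $c\leq X\leq\infty$ define
\begin{equation}
{\cal L}_X[F](x)=F(x)-\frac{2xd}{\pi}\int_c^X\frac{F(x')\,dx'}{v\,(x'^2-x^2)},\qquad
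d=\sqrt{c^2-x^2},\qquad v=\sqrt{x'^2-c^2}.
\label{L}
\end{equation}
The result of method II is
\begin{equation}
\boxed{\;G_{E,M}=\frac{{\cal L}_\infty[\hat G_{E,M}](x)}{(2/\pi)\arccos(x/c)}\;}
\label{methodII}
\end{equation}
It contains only physical beam energies, and the states above $W_c$ have disappeared from it.

For the proof, let $h$ be any odd function with the properties (B). The function $h(z)/(z\sqrt{c^2-z^2})$ is even, analytic in the cut plane and $O(|z|^{\eta-2})$, with integrable singularities at $\pm c$. On the upper side of the right cut the square root equals $-iv$, so the imaginary part of this function is $\Re h(x')/(x'v)$. Its unsubtracted dispersion relation reads
\begin{equation}
{\cal L}_\infty[\Re h](x)=0.
\label{null}
\end{equation}
The choice $h=\delta^>_{E,M}$ removes the TPE term from $\hat G_{E,M}$. The choice $h=(2/\pi)\arcsin(z/c)$, whose real part is 1 on the right cut, gives ${\cal L}_\infty[1]=(2/\pi)\arccos(x/c)$. This proves Eq.~(\ref{methodII}). The Born term survives because it is even under crossing.

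The same argument applies to unpolarized data alone. After subtraction of the states below $W_c$, the TPE term in $S$ is the real part of the odd function
\begin{equation}
D=2(x^2-1)G_E\delta_E^>+2\tau(x^2+1)G_M\delta_M^>+4\tau xG_Mg^>.
\end{equation}
Put $b_1=D'(0)$ and $h=D/x^2-b_1/x$. Then $h$ is odd and has the properties (B), and
\begin{equation}
F\equiv(1+y^2)\sigma_R=b_0+b_1y+b_2y^2+\Re h,\qquad b_{0,2}=\tau G_M^2\pm G_E^2.
\label{F}
\end{equation}
We apply Eq.~(\ref{null}) also to the functions
\[
\frac{1-\sqrt{1-z^2/c^2}}{z},\qquad\frac{2}{\pi z^2}\Big[\arcsin\frac zc-\frac zc\sqrt{1-\frac{z^2}{c^2}}\Big],
\]
whose real parts on the right cut are $y$ and $y^2$. Writing $x=c\cos\varphi$, we get ${\cal L}_\infty[y]=\tan\varphi/c$ and ${\cal L}_\infty[y^2]=(2/\pi)(\varphi y^2+\tan\varphi/c^2)$. The Rosenbluth formula is therefore replaced by the exact relation
\begin{equation}
\frac{\pi}{2\varphi}\,{\cal L}_\infty[F](x)=(1+y^2)\,(\tau G_M^2+\epsilon G_E^2)+\gamma\,\frac{\tan\varphi}{\varphi},
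\label{rosenbluth}
\end{equation}
with a single extra constant, $\gamma=b_2/c^2+\pi b_1/2c$.

Any three distinct energies below threshold determine $G_E^2$, $G_M^2$ and $\gamma$. To see this, let $t=\tan^2\varphi=c^2y^2-1$ and $I_j=\int_0^1\xi^{2j}(1+t\xi^2)^{-j-1}d\xi$. Then $\tan\varphi/\varphi=1/I_0$, and its second derivative in $t$ is $2(I_1^2-I_0I_2)/I_0^3$, which is negative by the Schwarz inequality. A strictly concave function of $y^2$ cannot equal a linear one at three points, so the system is nonsingular. It can, however, amplify experimental errors much more than Eq.~(\ref{methodII}).

Finally, the measurement below threshold cannot be avoided. Suppose that all data lie at $x\geq x_1\geq\max(1,c)$. Multiply $\tilde G_E$, $\tilde G_M$ and $g$ by
\begin{equation}
\exp\Big\{\lambda\Big[1-\frac2\pi\arcsin\frac{x}{x_1}\Big]\Big\},\qquad\lambda=O(\alpha)\ \text{real}.
\label{ambiguity}
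\end{equation}
For $x\geq x_1$ this is a common phase, so no cross section or spin observable changes. To first order it amounts to
\[
G_{E,M}\to(1+\lambda)G_{E,M},\qquad
\delta^>_{E,M}\to\delta^>_{E,M}-\frac{2\lambda}{\pi}G_{E,M}\arcsin\frac{x}{x_1},
\]
which preserves (A) and (B). For $Q\geq Q_c$ we can take $x_1=1$. Hence electron data at fixed $Q^2$, together with $\delta^<$ and assumptions (A) and (B), fix the common normalization of the form factors \emph{if and only if} $Q<Q_c$.

\subsection{Uncertainty due to a finite beam energy}
\label{unc}

If the data end at $x'=X$, we use the estimate
\begin{equation}
G^{(X)}_{E,M}=\frac{{\cal L}_X[\hat G_{E,M}]}{{\cal L}_X[1]},\qquad
G^{(X)}_{E,M}-G_{E,M}=\frac{{\cal L}_X[\Re\delta^>_{E,M}]}{{\cal L}_X[1]}.
\label{estimate}
\end{equation}
The case $X=c$ is the customary procedure, in which the states above $W_c$ are simply dropped. For $x\leq c/\sqrt2$ we have ${\cal L}_X[1]\geq1/2$, and the absolute values of the weights in $G^{(X)}$ add up to at most 3. Errors on $\hat G$ are then amplified by at most this factor.

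We bound the remainder in (\ref{estimate}) through the inclusive transverse and longitudinal cross sections $\sigma_{T,L}$, in Hand's convention~\cite{Hand}. For hadronic mass $W$ and photon virtuality $Q_1^2$, let $\omega=(W^2-M^2)/2M$, $\nu=\omega+Q_1^2/2M$ and $q^2=\nu^2+Q_1^2$. Let $\sigma_0$ be a constant such that
\begin{equation}
\frac{\omega^2}{q^2}\,(\sigma_T+\sigma_L)\leq\sigma_0\qquad\text{for }W\geq W_c\text{ and all }Q_1^2.
\label{envelope}
\end{equation}
At $Q_1^2=0$ the left side is the photoabsorption cross section. We define
\begin{equation}
u_0=\frac{\sigma_0Q^2\sqrt{1+\tau}}{4\pi^2}\,\frac{E_c}{E_c-E_0},\qquad
\Lambda=\frac\pi2+\ln\frac{Q_c}{Q},\qquad L=\ln\frac Xc,\qquad V=\sqrt{X^2-c^2}.
\end{equation}
The result is
\begin{equation}
\big|G_E^{(X)}-G_E\big|\leq\frac{\beta_X}{{\cal L}_X[1]},\qquad
\big|G_M^{(X)}-G_M\big|\leq\frac{\beta_X}{\sqrt\tau\,{\cal L}_X[1]},
\label{bound}
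\end{equation}
where
\begin{align}
\beta_c&=\frac{2xc}{\pi d^2}\,u_0\,(\Lambda+2),\label{betac}\\
\beta_X&=\frac{4xd\,u_0}{\pi^2V^2}\Big[\frac65L(\Lambda+L)+\frac76(\Lambda+2L)+\frac{19}9+\frac{c\,(\Lambda+2)}{3V}\Big]\qquad(X>c).\label{betaX}
\end{align}
The bound decreases like $\ln^2X/X^2$. We derive it in three steps.

\emph{Unitarity.} Since $c>1$, the whole cut $x\geq c$ lies in the physical region. There the absorptive part due to the heavy states is $A=\frac12\sum{\cal M}_f^\dagger{\cal M}_i$. Here ${\cal M}_i$ and ${\cal M}_f$ are the one-photon amplitudes from the initial and the final $ep$ state to an electron plus hadrons with $W\geq W_c$, and the sum includes phase space. By time reversal, $A$ is the matrix (\ref{T}) with $a_j$ replaced by $\Im a_j^>$.

The normalization is $\sum\Tr{\cal M}_i^\dagger{\cal M}_i=8ME\sigma$, with $\sigma$ the unpolarized cross section, and the same holds differentially. As in Ref.~\cite{DKR}, we apply the Schwarz inequality at fixed momentum of the intermediate electron. For any unitary $2\times2$ matrix $C$ it gives
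\begin{equation}
\tfrac12|\Tr(CA)|\leq2ME\,\Sigma,\qquad
\Sigma=\int_{E_c}^Ed\omega\int d\Omega\,\sqrt{\frac{d\sigma_i}{d\omega\,d\Omega}\,\frac{d\sigma_f}{d\omega\,d\Omega}},
\end{equation}
where $\Omega$ refers to the c.m. direction $\hat l$ of that electron. Choosing $C=e^{i\phi\sigma_2}$ with arbitrary $\phi$, and then $C=\sigma_1$, we obtain
\begin{equation}
(\Im a_0^>)^2+(\Im a_2^>)^2\leq U^2,\qquad|\Im a_1^>|\leq U,\qquad U=\frac{EQ\,\Sigma}{4\pi\alpha}.
\label{U}
\end{equation}
By Eq.~(\ref{Gtilde}), both $|\Im\delta_E^>|$ and $\sqrt\tau\,|\Im\delta_M^>|$ are at most $U/(x-1)$.

\emph{The inclusive integral.} With $E'=E-\nu$ and photon polarization $0\leq\epsilon_1\leq1$, the inclusive cross section is
\begin{equation}
\frac{d\sigma}{d\omega\,dQ_1^2}=\frac{\alpha\,\omega}{\pi q^2Q_1^2}\;
\frac{2E^2+2E'^2+Q_1^2}{4E^2}\;(\sigma_T+\epsilon_1\sigma_L).
\end{equation}
The middle factor is at most 1 if $Q_1^2\leq2\nu(E+E')$. This holds because $E+E'\geq Q_1$ and $2\nu\geq2Q_1\sqrt{2\omega/M}\geq Q_1$, the pion threshold being above $\omega=M/8$.

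In the c.m. frame $Q_1^2$ is proportional to $|\hat l-\hat k|^2$, where $\hat k$ is the beam direction. Equation~(\ref{envelope}) then gives
\[
\frac{d\sigma_i}{d\omega\,d\Omega}\leq\frac{\alpha\sigma_0}{\pi^2\omega\,|\hat l-\hat k|^2},
\]
and likewise for $\sigma_f$ with the final direction $\hat k'$. Let $\Theta$ be the c.m. scattering angle. The Legendre expansion yields
\begin{equation}
\int\frac{d\Omega}{|\hat l-\hat k|\,|\hat l-\hat k'|}=4\pi\sum_{j\geq0}\frac{P_j(\cos\Theta)}{2j+1}
=2\pi K\Big(\cos\frac\Theta2\Big)\leq2\pi\Big(\frac\pi2-\ln\sin\frac\Theta2\Big),
\end{equation}
where $K$ is the complete elliptic integral and the inequality is Eq.~19.9.1 of Ref.~\cite{DLMF}. Thus $U\leq EQ\sigma_0K\ln(E/E_c)/2\pi^2$. We now use
\[
\sin\frac\Theta2\geq\frac{Q}{Q_c}\frac{E_c}{E},\qquad\frac{E}{E_c}\leq\frac xc,\qquad x-1=\frac{2(E-E_0)}{Q\sqrt{1+\tau}},
\]
and find, for $x\geq c$,\footnote{The $Q^2\ln Q^2$ behavior of the inelastic term is known~\cite{Brown,Gorchtein}. The coefficient of the logarithm in Eq.~(32) of the arXiv version of Ref.~\cite{Gorchtein} is twice the one implied here. Our normalization is fixed by Eq.~(\ref{T}) and the optical theorem, $\Im T=2ME\sigma$.}
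\begin{equation}
\frac{U}{x-1}\leq u_0\,\ell\,(\Lambda+\ell),\qquad\ell=\ln\frac xc.
\label{Imbound}
\end{equation}

\emph{The real part.} Let $h$ be $\delta_E^>$ or $\sqrt\tau\,\delta_M^>$. It obeys the principal value dispersion relation
\begin{equation}
\Re h(x)=\frac{2x}{\pi}\,{\rm P}\!\!\int_c^\infty\frac{\Im h(x')\,dx'}{x'^2-x^2}.
\label{DR}
\end{equation}
For $x<c$ we have $x'^2-x^2\geq x'^2d^2/c^2$, so Eq.~(\ref{Imbound}) gives
\begin{equation}
\int_c^\infty\frac{|\Im h|\,dx'}{x'^2-x^2}\leq\frac{c}{d^2}\,u_0\,(\Lambda+2).
\label{simple}
\end{equation}
This proves Eq.~(\ref{betac}).

For $X>c$, Eq.~(\ref{null}) shows that ${\cal L}_X[\Re h]$ equals the integral term of (\ref{L}) taken from $X$ to infinity. We insert Eq.~(\ref{DR}) and exchange the integrations, as permitted by the continuity and growth conditions in (B). The inner integral is ${\rm P}\!\int_V^\infty d\xi\,[(\xi^2+d^2)(v^2-\xi^2)]^{-1}$, and partial fractions give
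\begin{equation}
{\cal L}_X[\Re h]=\frac{4xd}{\pi^2}\int_c^\infty\frac{\Im h(x')\,dx'}{x'^2-x^2}
\Big[\frac1d\arctan\frac dV-\frac{m(v/V)}{V}\Big],\qquad
m(z)=\frac1{2z}\ln\Big|\frac{1+z}{1-z}\Big|.
\end{equation}
The modulus of the bracket is at most $d^2/3V^3+|1-m|/V$. By Eq.~(\ref{simple}), the first piece produces the last term of Eq.~(\ref{betaX}).

In the second piece we put $z=v/V$ and use $dx'/(x'^2-x^2)\leq dv/v^2$ and $\ell\leq L+\max(0,\ln z)$. The other three terms of Eq.~(\ref{betaX}) then follow from
\begin{equation}
\int_0^\infty|1-m|\,\frac{dz}{z^2}<\frac65,\qquad
\int_1^\infty|1-m|\,\ln^jz\,\frac{dz}{z^2}\leq j!\,\Big(1+\frac1{2\cdot3^j}\Big)\quad(j=1,2).
\end{equation}
In the first integral the range $z<1$ contributes $\sum_{k\geq0}[(2k+1)(2k+3)]^{-1}=1/2$. The range $z>1$ contributes $\int_0^1|1-\xi\,{\rm artanh}\,\xi|\,d\xi=1/\xi_*-1/2$, where $\xi_*{\rm artanh}\,\xi_*=1$. Here $\xi_*>5/6$, because $(5/12)\ln11<1$. In the second integral we use $|1-m|\leq1+m$ and integrate $m=\sum_{k\geq0}z^{-2k-2}/(2k+1)$ term by term. This completes the proof of Eq.~(\ref{bound}).

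The unpolarized case is covered as well. We have $\Im D=2\sum_ja_j\Im a_j^>$, with the Born values of the $a_j$, so Eq.~(\ref{U}) gives $|\Im D|\leq2\sqrt{b_0}\,(x+1)U$. The function $h$ of Eq.~(\ref{F}) therefore satisfies $|{\cal L}_X[\Re h]|\leq2\sqrt{b_0}\,\beta_X$.

Table~\ref{tab} evaluates Eqs.~(\ref{betac}) and (\ref{betaX}) in three cases. We take $\sigma_0=0.6$~mb, which exceeds the photoabsorption peak of the $\Delta(1232)$, and $\sigma_0=0.2$~mb for $W\geq1.8$~GeV. These envelopes are empirical input, and the bounds are proportional to them. A slow rise of the cross section beyond the measured range is immaterial: a growth like $\omega^{1/2}$ above $\omega=20$~TeV would change the entries by less than 1\%.

\begin{table}[h]
\caption{Upper bounds on the error of $G_E$ due to all intermediate states above $W_c$, for $x=c/\sqrt2$ (beam energy $E$) and $m_\pi=0.135$~GeV. The next to last column applies when these states are dropped, the last to method II with beam energies up to 11~GeV. For $G_M$, divide by $\sqrt\tau$.\label{tab}}
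\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$W_c$&$Q_c^2$ (GeV$^2$)&$Q^2$ (GeV$^2$)&$E$ (GeV)&$c$&$\Lambda$&$u_0$&$\beta_c$&$2\beta_X$\\
\hline
$M+m_\pi$&0.064&0.01&0.103&2.84&2.50&$6.15\times10^{-4}$&$2.5\times10^{-3}$&$2.2\times10^{-6}$\\
$M+2m_\pi$&0.230&0.1&0.226&1.76&1.99&$1.00\times10^{-2}$&$3.7\times10^{-2}$&$1.1\times10^{-4}$\\
1.8 GeV&1.72&0.5&0.928&2.98&2.19&$1.17\times10^{-2}$&$4.5\times10^{-2}$&$1.2\times10^{-3}$
\end{tabular}
\end{ruledtabular}
\end{table}

An experiment samples the integral in Eq.~(\ref{L}) at finitely many energies. If these are drawn at random, with density proportional to its positive kernel, the sample mean estimates the normalized integral without bias. The sampling then adds only a statistical error.

\section{Neutron form factors}

The derivations use neither the charge of the target nor a division by $G_E$. They therefore hold for a free neutron, in spite of the smallness of $G_{En}$. Method I gives $G_{En}/G_{Mn}$ with the error (\ref{errI}). Method II gives $G_{En}$ and $G_{Mn}$, provided the signs of $R_\pm$ in Eq.~(\ref{invert}) are reversed, since $G_{Mn}<0$. The bound (\ref{bound}) holds with the neutron cross sections in Eq.~(\ref{envelope}).

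The free-neutron observables must first be extracted from deuterium or helium data. The nuclear uncertainty of that step is not included in our bounds.

\section{Discussion and conclusions}

We first compare with the analysis of Ref.~\cite{ABGG}. The ansatz (\ref{ansatz}) was motivated by crossing symmetry, but it does not follow from it, because the physical values of $y$ lie on the cut. The Coulomb correction for a heavy point target~\cite{MF}, $\pi\alpha y/(1+y)$, already contains even powers. Equations~(\ref{methodI}), (\ref{methodII}) and (\ref{rosenbluth}) are exact consequences of the same symmetry. They also need no assumption on the $Q^2$ dependence of the form factors or of TPE.

In the global fit of Ye \textit{et al.}~\cite{Ye} the cross sections are corrected with a hadronic calculation. At low $Q^2$ its error is assumed to be covered by the quoted radiative uncertainties. At high $Q^2$ it is estimated by switching an empirical term on and off. The polarization ratios are left uncorrected. Method I removes TPE from those ratios without a model, and Eq.~(\ref{bound}) supplies an inequality for the uncalculated part of the correction.

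Closest in spirit is the subtracted dispersion relation of Tomalak and Vanderhaeghen~\cite{TV}, in which a constant representing high-energy physics is fitted to data. A subtraction reduces the weight of the omitted states, whereas Eq.~(\ref{methodII}) cancels them. For $Q^2<0.23$~GeV$^2$ the elastic and $\pi N$ contributions~\cite{BK,TV,TPV} are then all the hadronic input that is required. With an 11~GeV beam, the bounds in Table~\ref{tab} are between about 40 and 1000 times smaller than those for simple truncation. The smallest is below the expected size of the neglected $\alpha^2$ terms.

The limits of these results should be kept in mind. We give no new numerical values of the form factors. The methods require energy scans at fixed $Q^2$, with precise values of $P_n$ for method I and a point below $E_c$ for method II, and we know of no suitable data set at present. Assumptions (A) and (B) are standard but are not derived from QCD. The error of method I depends on the constant $B$, which is of order $\alpha$ but which we have not bounded. In method II the experimental errors and the error of $\delta^<$ must be added to Eq.~(\ref{bound}).

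To summarize, electron scattering alone determines $G_E/G_M$ in the presence of TPE at every $Q^2$. Given the intermediate states below $W_c$, it determines $G_E$ and $G_M$ separately exactly when $Q<(W_c^2-M^2)/W_c$. In that range the effect of all heavier states, which earlier analyses parameterize, model or omit, cancels up to a remainder bounded by inclusive cross sections.

\end{document}
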